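\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\renewcommand{\S}{\mathbf{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator{\gr}{gr}

\title{Comparing the sorting power of compositions\\ of stack sorting and reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert and Bouvel proved that, for any composition $\A$ of the stack sorting operator $\S$ and the reversal $\R$, many statistics are equidistributed over the permutations sorted by $\S\circ\A$ and those sorted by $\S\circ\R\circ\A$. We show that these are the only pairs of operators with this property. We then determine how much the remaining reversals can matter. For an operator that uses $\S$ exactly $t$ times, the growth rate of the number of sorted permutations lies between $(\frac12-o(1))t^2/e$ and $(1+o(1))t^2/e$. The larger value is attained by $\S^t$, and the smaller one by $(\S\circ\R)^t$ and by almost all operators. In particular, Steingr\'imsson's sorting conjecture is false for every sufficiently large $t$.
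\end{abstract}

\section{Introduction}

The study of sorting with a stack goes back to Knuth~\cite{Knuth}. Following West~\cite{West}, one pass through a stack is viewed as an operator $\S$, which fixes the empty permutation and satisfies $\S(\alpha n\beta)=\S(\alpha)\S(\beta)n$, where $n$ is the largest entry. The permutations sorted by $\S$ are counted by the Catalan numbers, and those sorted by $\S^2$ were counted by Zeilberger~\cite{Zeilberger}. Much less is known about $\S^t$ for large $t$.

Let $\R$ be the operator that reverses a permutation. Bouvel and Guibert~\cite{BG} proved that $\S\circ\S$ and $\S\circ\R\circ\S$ sort equally many permutations, and conjectured a generalization that was established by Albert and Bouvel. Recall that the \emph{in-order tree} of $\alpha n\beta$ has root $n$, and has the in-order trees of $\alpha$ and $\beta$ as its left and right subtrees. Its shape determines the up-down word and the positions of the left-to-right and right-to-left maxima.

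\begin{theorem}[\cite{AB}]\label{THM:AB}
For every composition $\A$ of $\S$ and $\R$, there is a bijection from the permutations sorted by $\S\circ\A$ to those sorted by $\S\circ\R\circ\A$ that preserves the shape of the in-order tree.
\end{theorem}

Defant~\cite{DefantToggles} gave a shorter proof, and extended the result to the preimages under $\A$ of any two permutations whose trees have the same shape. Theorem~\ref{THM:AB} says that a reversal just before the last pass is irrelevant. This article is about all the other reversals.

By an \emph{operator with $t$ passes}, for $t\ge1$, we mean a composition
\[
\A=\S\circ\R^{\varepsilon_t}\circ\cdots\circ\S\circ\R^{\varepsilon_1},\qquad \varepsilon_1,\dots,\varepsilon_t\in\{0,1\}.
\]
(Applying $\R$ after such a composition sorts no permutation of size at least $2$.) We write $W_\A(n)$ for the number of permutations of size $n$ that $\A$ sorts, and $\gr(\A)=\lim_n W_\A(n)^{1/n}$ for its \emph{growth rate}.

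Our first result, proved in Section~\ref{SEC:converse}, turns Theorem~\ref{THM:AB} into an equivalence. Two operators sort sets on which the three statistics above have the same joint distribution if and only if they differ at most in $\varepsilon_t$.

It is then natural to ask which operators sort more permutations than others. The following conjecture is recorded by Dukes~\cite{Dukes}, who proved it for $t\le2$ and for $t\ge n-3$.

\begin{conjecture}[Steingr\'imsson]\label{CONJ}
For all $t\le n$, we have $W_{\S^t}(n)\le W_{(\S\circ\R)^t}(n)$.
\end{conjecture}

Numerical evidence on the average number of passes points in the same direction~\cite{DefantAverage}. Our second result shows that the opposite holds when $t$ is large and $n$ is large compared with $t$. We prove that, as $t\to\infty$,
\[
\gr(\S^t)\sim\frac{t^2}{e}\qquad\text{and}\qquad\gr\bigl((\S\circ\R)^t\bigr)\sim\frac{t^2}{2e},
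\]
and that every operator with $t$ passes lies asymptotically between these two. We also find the asymptotic growth rate of the iterates of any fixed operator, and of almost all operators. The full statements are Theorem~\ref{THM:growth} and Corollary~\ref{COR:growth}.

Even for $\S^t$, the general bounds previously stated in the literature are, to our knowledge, $(\sqrt t+1)^2\le\gr(\S^t)\le(t+1)^2$; see~\cite{DefantCounting} and~\cite{Bona}. A conjecture of B\'ona, which would have made $\gr(\S^t)$ linear in $t$, was disproved for $t=3$ in~\cite{DEG}. The work closest to our lower bounds is that of Zhang~\cite{Zhang} who, building on~\cite{DefantAverage}, gives a product formula for the permutations that end in their least entry and have a prescribed ``stack-sorting tableau''. Our lower bound for the particular operator $\S^t$ can also be extracted from the rectangular case of that formula.

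All the proofs use a description of the sorted permutations by successive insertions, which is given in Section~\ref{SEC:heights}. The lower bounds are in Section~\ref{SEC:lower}, and the upper bound is in Section~\ref{SEC:upper}.

\section{Building a permutation from its largest entries}\label{SEC:heights}

\subsection{Passes and gaps}

Fix an operator $\A$ with $t$ passes. We call the integers $1,\dots,t$ \emph{levels}. Pass $i$, or level $i$, is \emph{forward} if $\varepsilon_1+\dots+\varepsilon_i$ is even, and \emph{backward} otherwise. This is its \emph{direction}. Put $\X_i=\S$ in the first case and $\X_i=\R\circ\S\circ\R$ in the second. Then $\A$ sorts $\pi$ if and only if $\X_t\circ\dots\circ\X_1(\pi)$ is increasing (when pass $t$ is forward) or decreasing (when it is backward). Changing $\varepsilon_t$ changes only the direction of pass $t$, while replacing $\A$ by $\A\circ\R$ changes all directions. We denote by $a$ and $b$ the numbers of forward and backward passes.

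A word $w$ of $n$ distinct integers has $n+1$ \emph{gaps}, including its two ends. We identify them, from left to right, with the empty subtrees of its in-order tree. The word $\S(w)$ is the post-order reading of this tree (see~\cite{Bousquet}), and $\R\circ\S\circ\R(w)$ is its pre-order reading. If the empty subtrees are read too, each of them falls in a gap of the output. Hence $\X_i$ induces a weakly increasing map from the gaps of $w$ to the gaps of $\X_i(w)$.

Now insert a new smallest entry $z$ in a gap $g$, which splits into two gaps $g'$ and $g''$. In the tree, $g$ is replaced by a vertex $z$ with empty subtrees $g'$ and $g''$. This gives:

\begin{observation}\label{OBS:onepass}
In the reading of the tree with its empty subtrees, the insertion replaces the symbol $g$ by $g'g''z$ for a forward pass, and by $zg'g''$ for a backward pass. Nothing else changes.
\end{observation}

In particular, deleting the smallest entry commutes with every pass, a fact already used in~\cite{DefantAverage}.

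\subsection{Cells and heights}

\begin{definition}
For $0\le i\le t$, the \emph{$i$-cells} of $w$ are the nonempty fibres of the map on gaps induced by $\X_i\circ\dots\circ\X_1$. The \emph{height} of an entry is the least $i$ such that the two gaps next to it lie in the same $i$-cell, or $t+1$ if there is no such $i$.
\end{definition}

Thus the $0$-cells are the single gaps, and the $i$-cells are the intervals of gaps delimited by the entries of height greater than $i$. For $i\geq1$, an $i$-cell is a union of $(i-1)$-cells, which we call its \emph{children}. We always build a permutation of size $n$ by inserting $n,n-1,\dots,1$ in this order.

\begin{proposition}\label{PROP:rule}
When a new smallest entry $z$ is inserted, it receives height $1$. An old entry $x$ of height $i\le t$ is \emph{raised} to height $i+1$ if
\begin{itemize}
\item $z$ is to the left of $x$ and $i$ is forward, or $z$ is to the right of $x$ and $i$ is backward; and
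\item all entries between $z$ and $x$ had height less than $i$.
\end{itemize}
All other heights are unchanged.
\end{proposition}

\begin{proof}
Let $D_i$ be the $i$-cell containing the gap $g$ that receives $z$. We apply Observation~\ref{OBS:onepass} to the passes in turn. After $i$ passes, the output is the old one with $z$ inserted in the image of $D_i$. The gaps coming from $D_i$ are sent to the two gaps next to $z$, and the other $i$-cells are unchanged.

Suppose that pass $i$ is forward, the other case being symmetric. The gaps coming from $D_{i-1}$ are next to $z$ after $i-1$ passes, so pass $i$ sends them just before $z$. It does the same with the children of $D_i$ to the left of $D_{i-1}$, and it sends those to the right of $D_{i-1}$ just after $z$. Therefore $D_i$ is cut at the right end of $D_{i-1}$, unless $D_{i-1}$ is its last child. The entry at this cut is the one described in the statement. Its new height is exactly $i+1$, because $D_{i+1}$ can only be cut at an end of $D_i$. Finally, the first pass merges $g'$ and $g''$, so $z$ has height $1$.
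\end{proof}

\begin{proposition}\label{PROP:sorted}
A permutation is sorted by $\A$ if and only if each entry after the first is inserted in the $t$-cell where the previous entry lies. In particular, it is sorted if no height exceeds $t$. If pass $t$ is forward, it is sorted if and only if no entry is inserted to the right of an entry of height $t+1$.
\end{proposition}

\begin{proof}
By symmetry, let pass $t$ be forward. The output is increasing if and only if each new entry lands in the first gap of the current output. Suppose that the previous entry did so. By the preceding proof, the two gaps next to it are sent just before it, that is, to the first gap. So the fibre of the first gap is the $t$-cell of the previous entry. Since the map on gaps is weakly increasing, it is also the leftmost $t$-cell.
\end{proof}

\begin{example}
Let $\A=\S^2$ and $\pi=2341$. Writing heights as subscripts, the first three insertions give $4_1$, then $3_14_2$, then $2_13_24_3$. The entry $1$ is inserted to the right of an entry of height $3$, so $\pi$ is not sorted.
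\end{example}

After building a sorted permutation, we may build a second one in the gap just before its smallest entry, and by Propositions~\ref{PROP:rule} and~\ref{PROP:sorted} the result is sorted. Hence $W_\A(m+n)\ge W_\A(m)W_\A(n)$, and $\gr(\A)$ exists by Fekete's lemma. It is at most $4^t$, since a preimage under $\S$ is determined by the shape of its tree.

\section{The converse of Theorem~\ref{THM:AB}}\label{SEC:converse}

We start with the smallest permutations that are not sorted. For $\S^t$ and $(\S\circ\R)^t$, they were described in~\cite{West} and~\cite{Dukes}.

\begin{observation}\label{OBS:small}
Suppose that pass $t$ is forward. Then $\A$ sorts all permutations of size at most $t+1$. It fails on exactly $a!\,(b+1)!$ permutations of size $t+2$, and these all have their maximum in position $a+1$.
\end{observation}

\begin{proof}
An entry needs $t$ later insertions to reach height $t+1$, and failure requires one more insertion to its right. So the size is at least $t+2$. For size $t+2$, this entry is the maximum, and each of the next $t$ insertions must raise it. It is then always higher than the other entries, so the only condition on each insertion is the side of the maximum on which it occurs. There are $a$ insertions on the left and $b+1$ on the right.
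\end{proof}

\begin{theorem}\label{THM:converse}
For two operators $\A$ and $\B$, the following are equivalent.
\begin{enumerate}
\item[(i)] They have the same number $t$ of passes and the same $\varepsilon_1,\dots,\varepsilon_{t-1}$.
\item[(ii)] Some bijection between the sets that they sort preserves the shape of the in-order tree.
\item[(iii)] In every size, the up-down word, the positions of the left-to-right maxima and the positions of the right-to-left maxima have the same joint distribution on these two sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{THM:AB} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). By Observation~\ref{OBS:small} and Theorem~\ref{THM:AB}, the operators have the same number $t$ of passes, and we may suppose $t\ge2$. Composing both with $\R$ on the right preserves (iii), so we may assume that the first pass of $\A$ is forward. By Theorem~\ref{THM:AB}, we may also assume that both last passes are forward. Observation~\ref{OBS:small} then shows that $\A$ and $\B$ have the same $a\ge2$ and the same $b$. If $b=0$ we are done, so let $b\ge1$.

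Consider either operator. Let $f_1<\dots<f_a=t$ be its forward levels, and let $b_j$ be the number of backward levels below $f_j$. It suffices to recover $b_1,\dots,b_{a-1}$. For $0\le s\le b$, let $n_s$ be the number of indices $j$ with $b_j=s$.

For $1\le l<a$ and $m\ge1$, consider the permutations $\alpha y\beta x\gamma$ in which $x$ is the maximum, $y$ is the largest entry to the left of $x$, the words $\alpha$ and $\beta$ are increasing of sizes $l$ and $m$, and $\gamma$ is decreasing of size $b+1$. These are exactly the permutations with up-down word $u^ldu^md^{b+1}$ and left-to-right maxima in positions $1,\dots,l+1$ and $l+m+2$. So the number $U(l,m)$ of them that are \emph{not} sorted is the same for $\A$ and $\B$.

Such a permutation has a \emph{code}, a word in the letters $y,\alpha,\beta,\gamma$ which lists the part receiving each insertion after that of $x$. The only constraint on the order of the letters is that $y$ precedes every $\alpha$ and $\beta$. At any stage, let $p$ be the greatest height in $\alpha y$ and $q$ the greatest height in $\beta x\gamma$. By Proposition~\ref{PROP:rule}:
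\begin{itemize}
\item the letter $y$ sets $p=1$, and raises $q$ exactly when $q$ is forward;
\item a letter $\alpha$ raises $p$ exactly when $p$ is forward, and raises $q$ exactly when $q$ is forward and $q>p$;
\item a letter $\beta$ raises $p$ exactly when $p$ is backward, and raises $q$ exactly when $q$ is forward;
\item a letter $\gamma$ raises $q$ exactly when $q$ is backward, and can raise $p$ only when $p$ is backward.
\end{itemize}
We say that an $\alpha$ is \emph{blocked} if it occurs when $q$ is forward and $q\le p$.

Since $l<a$, we always have $p\le t$. So the permutation is unsorted if and only if some $\gamma$ occurs when $q=t+1$. Write the code as $w_0\gamma w_1\gamma\cdots w_b\gamma w_{b+1}$. As $q$ needs one $\gamma$ for each of the $b$ backward levels, the permutation is unsorted if and only if, for every $s\le b$, the factor $w_s$ carries $q$ across the $n_s$ forward levels $f_j$ with $b_j=s$. This requires $|w_s|\ge n_s$ for all $s\leq b$. The number of codes satisfying these inequalities is
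\[
\binom{l+m}{l}\binom{l+m+b+2-a}{b+1},
\]
which is the same for $\A$ and $\B$. Call such a code \emph{spoiled} if its permutation is nevertheless sorted. Then $\A$ and $\B$ have equally many spoiled codes.

\emph{Claim:} For fixed $l$ and $m\to\infty$, the number of spoiled codes is $C_l\,m^{l+b-1}/(l+b-1)!+O(m^{l+b-2})$, where
\[
C_l=\sum_{\substack{1\le j\le l\\ b_j\ge1}}\ \sum_{i=j-1}^{l-1}\binom{i+b_j-1}{i}\binom{l-1-i+b-b_j}{b-b_j}.
\]

\emph{Proof of the claim:} In a spoiled code, let $w_s$ be the first factor that fails. It contains a blocked $\alpha$ and fewer than $n_s$ letters $\beta$, so its length is bounded. Also $s\ne0$, because during $w_0$ we have $q>p$ for as long as $q$ is forward. Thus the code has a factor $\gamma w_s\gamma$ of bounded length containing an $\alpha$.

There are $l+b+1$ letters $\alpha$ or $\gamma$ in all. Discarding $O(m^{l+b-2})$ codes, we may assume that $w_s$ contains only one $\alpha$, and that the remaining letters $\alpha$ and $\gamma$ are at distance more than $2t$ from each other, from the factor $\gamma w_s\gamma$, and from the start of the code. We also assume that this factor is that far from the start. In such a code, the other factors $w_{s'}$ with $s'\le b$ contain enough letters $\beta$ to succeed. Moreover, each $\alpha$ occurs when $p$ is forward, so an $\alpha$ preceded by $i$ others occurs when $p=f_{i+1}$.

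The code is therefore spoiled if and only if $|w_s|=n_s$ and the $\alpha$ in $w_s$ is blocked. The position of this $\alpha$ in $w_s$ specifies the level $q=f_j$ that it meets, where $b_j=s$. If it is preceded by $i$ letters $\alpha$, it is blocked exactly when $i\ge j-1$. Given $j$ and $i$, the two binomial coefficients count the orders of the letters $\alpha$ and $\gamma$ before and after $\gamma w_s\gamma$. This factor and the $l+b-2$ remaining letters can then be placed among the letters $\beta$ in $m^{l+b-1}/(l+b-1)!+O(m^{l+b-2})$ ways. This proves the claim.

So each $C_l$ is the same for $\A$ and $\B$. Now $C_1=0$ if and only if $b_1=0$. This holds for $\A$, and hence for $\B$. For $l\ge2$, the terms of $C_l$ with $j<l$ depend only on $b$ and $b_1,\dots,b_{l-1}$. The remaining contribution is $\binom{l+b_l-2}{l-1}$, which is strictly increasing in $b_l\ge0$. By induction on $l$, the two operators have the same $b_1,\dots,b_{a-1}$.
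\end{proof}

Hence the $2^t$ operators with $t$ passes fall into exactly $2^{t-1}$ classes, namely the pairs given by Theorem~\ref{THM:AB}.

\section{Two families of sorted permutations}\label{SEC:lower}

In both constructions we keep all heights at most $t$, so that Proposition~\ref{PROP:sorted} applies. Certain entries, called \emph{posts}, cut the word into \emph{segments}. The count gains one factor of order $t$ from the choice of a gap within a segment, and another from interleaving the insertions made at different levels. Put $\kappa_0=0$ and, for $k\ge1$,
\[
\kappa_k=k\,\bigl((k-1)!\bigr)^{1/k}\ \ge\ \frac{k^{2-1/k}}{e}\ \ge\ \frac{k^2-k\log k}{e}.
\]

\subsection{Using the two directions separately}

\begin{proposition}\label{PROP:valley}
We have $\gr(\A)\ge\kappa_a+\kappa_b$.
\end{proposition}

\begin{proof}
The word consists of a left part, a central gap and a right part. We describe the left part, which is omitted if $a=0$. The right part is its mirror image, with the two directions exchanged.

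The left part has posts $x_1,x_2,\dots$ from left to right, and it ends with a post. Segment $j$ lies immediately to the left of $x_j$ and contains $k_j$ entries. Let $f_1<\dots<f_a$ be the forward levels, let $f_0=0$, and write $h$ for height. We allow two kinds of move: inserting a new post in the central gap, and inserting an entry in any gap of segment $j$. The latter is allowed only if $k_j\le a-2$, the level $h(x_j)$ is forward, and either $j=1$ or $k_{j-1}>k_j$. We claim that the moves, on either side, preserve the following properties.
\begin{enumerate}
\item[(I)] We have $f_{k_j}<h(x_j)\le f_{k_j+1}$, and the entries of segment $j$ have height at most $k_j$.
\item[(II)] We have $h(x_1)\ge h(x_2)\ge\cdots$, with equalities only at forward levels.
\end{enumerate}
By (I) and (II), the entries of a segment are lower than the posts bounding it. They are therefore raised only by insertions in their own segment, so their heights remain at most $k_j$. By (II), a left post at a backward level is higher than everything to its right in the left part. Consequently:
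\begin{itemize}
\item an insertion in segment $j$ raises $x_j$ and the earlier posts at backward levels, and no other left post;
\item an insertion in the central gap raises exactly the left posts at backward levels;
\item an insertion in a right segment raises exactly the left posts at backward levels that are higher than the post of that segment.
\end{itemize}
So (I) is preserved. In every case, when a left post is raised or created, all earlier left posts at backward levels are raised. Moreover, before an insertion in segment $j>1$ we have $h(x_{j-1})>f_{k_{j-1}}\ge f_{k_j+1}=h(x_j)$. So (II) is preserved too. In particular, no height exceeds $t$.

Choose $p,q\ge t$, and divide the left posts into consecutive groups of $p$. We proceed in rounds $\rho=1,2,\dots$. In round $\rho$ there is one \emph{task} for each $k\in\{0,\dots,a-1\}$ with $\rho-2k\ge1$. It goes through group $\rho-2k$ from left to right, creating the posts if $k=0$, and otherwise inserting the $k$th entry of each segment in any of its $k$ gaps. There are similar tasks on the right, with groups of size $q$. The tasks of a round are interleaved arbitrarily.

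These moves are allowed. Indeed, task $k-1$ treated the same group in round $\rho-2$. In round $\rho-1$ it made $p\ge t$ insertions in later segments or in the central gap, and these have brought every post of the group to a forward level.

Each round after the first $2t$ consists of $ap+bq$ insertions and can be performed in
\[
\frac{(ap+bq)!}{p!^a\,q!^b}\,(a-1)!^{\,p}\,(b-1)!^{\,q}
\]
ways. For a fixed number of rounds, different choices give different permutations, since the position of an entry determines its segment and its rank there determines its task. Let $p,q\to\infty$ with $ap/(ap+bq)\to\theta$. Stirling's formula gives $\gr(\A)\ge(\kappa_a/\theta)^\theta(\kappa_b/(1-\theta))^{1-\theta}$, and we take $\theta=\kappa_a/(\kappa_a+\kappa_b)$. If $a$ or $b$ is zero, the same count with one side omitted gives the result.
\end{proof}

\subsection{Using all passes on every segment}

Let $\sigma=\varepsilon_2+\dots+\varepsilon_t$ be the number of changes of direction.

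\begin{proposition}\label{PROP:plateau}
We have $\gr(\A)\ge\kappa_t\,(et)^{-\sigma/t}$.
\end{proposition}

\begin{proof}
For $1\le j\le t$, let $f$ be the number of forward levels below $j$. A \emph{$j$-plateau} with $m$ posts is a permutation of size $jm$ whose entries in positions $f+1,f+1+j,\dots,f+1+(m-1)j$ have height $j$, and whose other entries are lower. Let $N_j(m)$ be the number of these, and let $G_j=\limsup_m N_j(m)^{1/m}$. One of the two monotone permutations is a $1$-plateau, so $G_1\ge1$. Also $\gr(\A)^t\ge G_t$.

Let $j<t$, and suppose by symmetry that level $j$ is forward. To \emph{sweep} a $j$-plateau is to insert one entry in the segment immediately to the left of each post. For a given order of the segments, there are at least $j^{m-1}$ ways to do this. Each insertion raises the post on its right to height $j+1$, and that post protects all entries of height at most $j$ beyond it.

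If level $j+1$ is backward, we sweep from right to left. A raised post then sees only insertions on its left, so it stays at height $j+1$. The other entries are raised at most once. We obtain a $(j+1)$-plateau, and so $G_{j+1}\ge jG_j$.

If level $j+1$ is forward, we build $m$ plateaus side by side, each with $m$ posts and each in the rightmost gap of the word built so far. Each one is swept from left to right, and this sweep is interleaved arbitrarily with the construction of the next plateau. A sweep does not disturb that construction, in which no height exceeds $j$. Insertions on the right do not raise entries of height $j$ or $j+1$, and they do not affect the segments to the left of a post. So each insertion of a sweep raises exactly one entry from height $j$, namely its post, and that post is never raised again. No other entry passes level $j$. The result is a $(j+1)$-plateau from which all choices can be recovered, so
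\[
N_{j+1}(m^2)\ge\bigl(j^{m-1}N_j(m)\bigr)^m\binom{(j+1)m}{m}^{m-1}.
\]
Hence $G_{j+1}\ge jG_j\cdot(j+1)^{j+1}/j^j$.

The factors $(j+1)^{j+1}/j^j$ for $1\le j<t$ have product $t^t$, and each is at most $et$. Exactly $\sigma$ of them are lost, so $G_t\ge(t-1)!\,t^t(et)^{-\sigma}$.
\end{proof}

\section{Disproof of Conjecture~\ref{CONJ}}\label{SEC:upper}

Given an integer $M\ge1$, divide the levels into \emph{windows} of $M$ consecutive levels, the last one possibly shorter. Let $r_i$ be the proportion of the levels in the window of $i$ that have the same direction as $i$. The main step is the following bound.

\begin{proposition}\label{PROP:upper}
If $M=o(\log t)$ then, uniformly over the operators with $t$ passes,
\[
\gr(\A)\le\frac te\sum_{i=1}^t r_i+o(t^2).
\]
\end{proposition}

The proof is an amortized count. We distinguish large cells from small ones, and we attach a potential to the small ones. Apart from rare exceptions, many insertions are available at level $i$ only at one end of one large cell, and using them releases potential.

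\subsection{Preparation}

Fix $\delta\in(0,\frac12)$, let $t$ be large, and put $K=t^{3/2}$. Let $\pi$ be a sorted permutation of size $n\ge K$.

\paragraph{Marks and weights.}
We perform each insertion as $t+1$ \emph{operations}, in the order $t,t-1,\dots,0$. For $i\ge1$, operation $i$ raises the entry of height $i$ prescribed by Proposition~\ref{PROP:rule}, if there is one. Operation $0$ inserts the new entry. Between operations, cells are defined by the current heights. Thus operation $i$ splits at most one $i$-cell in two, and splits no other cell.

The \emph{size} $|D|$ of a cell $D$ is its current number of gaps. Its \emph{extent} is the number of gaps of the final permutation $\pi$ that lie between the entries (or ends) bounding it. We mark a cell as \emph{large} if its extent exceeds $K$, and as \emph{small} otherwise. A cell containing a large cell is large, a small cell has size at most $K$, and the parts of a small cell are small. The \emph{marked history} of $\pi$ is its sequence of insertions together with the marks of all cells. Initially all cells are large.

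For $i\ge1$, a split of a large $i$-cell is \emph{ordinary} if one part is large, the other is small, and the $i$-cell on the far side of the small part is small or absent. Any other split of a large $i$-cell is \emph{exceptional}. An exceptional split into parts with $j$ and $j'$ children has \emph{weight} $(t\min(j,j'))^{-2}$. All other operations have weight $1$, and weights are multiplied along a history.

\begin{observation}\label{OBS:weight}
The marked history of $\pi$ has weight at least $\exp(-O(n\,t^{-1/2}\log t))$.
\end{observation}

\begin{proof}
Fix $i$. The successive splits of $i$-cells form a binary tree in which extents add up, and the root has extent $n+1$. For any $H$, the cells of extent greater than $H$ form a subtree with at most $(n+1)/H$ leaves. So at most $(n+1)/H$ splits have both parts of extent greater than $H$, and at most $(n+1)/K$ splits turn a large cell into two small ones.

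In each remaining exceptional split, some entry ceases for good to separate two large $i$-cells. The split at that entry had two large parts. Hence there are at most $3(n+1)/K$ exceptional splits of $i$-cells in all.

A cell has no more children than its extent. So $\log_2\min(j,j')$ is at most $\log_2K$ plus the number of integers $p\ge0$ for which both parts have extent greater than $2^pK$. Its sum over the exceptional splits is therefore at most $(n+1)(3\log_2K+2)/K$. Summing over the $t$ levels gives the result.
\end{proof}

\paragraph{The potential.}
A \emph{block of level $i$}, for $1\le i\le t$, is a small child of a large $i$-cell. Each block has a \emph{type}, forward or backward. If level $i$ is forward, the type is forward unless the sibling immediately to the left of the block is large. If level $i$ is backward, the type is backward unless the sibling immediately to its right is large. The definition is made so that the following holds, whatever the direction of level $i+1$.

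\begin{observation}\label{OBS:type}
For $i<t$, the small part in an ordinary split of an $i$-cell is a block of level $i+1$. Its type is forward if it is the left part, and backward if it is the right part.
\end{observation}

Let $i^*$ be the last level in the window of $i$, and put
\[
\nu_i=\frac1{i^*+\delta t},\qquad P_i=\sum_{j=i}^t\nu_j .
\]
Then $\nu_i\ge1/(2t)$ and $P_{i+1}\le\log\frac{(1+\delta)t}{i+\delta t}$. Consequently
\begin{equation}\label{EQ:P}
P_1\le\log(2/\delta)\qquad\text{and}\qquad e^{P_{i+1}}/\nu_i\le(1+\delta+o(1))\,t .
\end{equation}
For each direction $d$, define $c^d_{t+1}=0$ and
\[
c^d_i-c^d_{i+1}=\begin{cases}
(1-\delta)\nu_i\,(1/r_i-1)&\text{if level $i$ has direction $d$,}\\
0&\text{if no level in the window of $i$ has direction $d$,}\\
-(1-\delta)\nu_i&\text{otherwise.}
\end{cases}
\]
These differences sum to zero over each window, so $|c_i^d|\le M/(\delta t)$. Choose $L\ge1$, depending only on $\delta$, such that $ue^{-u}\le\delta$ for all $u\ge L/2$. Put
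\[
C_0=ML/\delta,\qquad\lambda=6C_0+2\log(2/\delta),\qquad C=e^{3\lambda}.
\]
Since $M=o(\log t)$, we have $C=t^{o(1)}$. A block of level $i$, size $s$ and type $d$ has \emph{potential}
\[
\lambda+P_i\,s+c^d_i\min(s,Lt).
\]
The last term is at most $C_0$ in absolute value. The total potential $\Psi$ of all blocks is thus nonnegative, and it is initially zero. The next observation follows by subtracting these expressions, using $(p+1)C_0\le(p-1)\lambda/2$ for $p\ge2$.

\begin{observation}\label{OBS:merge}
Suppose that $p$ blocks of level $i$, of total size $s$, are replaced by one block of level $i+1$ and size $s$ (or by no block, if $i=t$). Then $\Psi$ changes by at most:
\begin{enumerate}
\item[(a)] $-\nu_is-(p-1)\lambda/2$, if $p\ge2$;
\item[(b)] $2C_0$, if $p=1$;
\item[(c)] $-\delta\nu_is$, if $p=1$ and the type does not change;
\item[(d)] $-\nu_is$, if in (c) the type is the direction of level $i$; and $-(1-\delta)\nu_is/r_i$, if in addition $s\le Lt$.
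\end{enumerate}
For $i=t$, the type is regarded as unchanged.
\end{observation}

\subsection{The main argument}

\begin{proof}[Proof of Proposition~\ref{PROP:upper}]
Consider the tree of all initial portions of the marked histories of the sorted permutations of size $n$. Suppose that an insertion has reached operation $i$, and that it is known to take place in a given large $i$-cell $D$. Let $Z(D)$ be the sum, over all ways of completing the insertion (the choice of a gap $g$ in $D$ and of the new marks), of the weight times $e^{\Delta\Psi}$. Here both the weight and the change $\Delta\Psi$ refer to operations $i,\dots,0$. We show by induction on $i$ that $Z(D)\le z_i$, where
\[
z_0=4CK,\qquad z_i=\Bigl(1+\frac{16C}{t^2}\Bigr)z_{i-1}+q_i,\qquad
q_i=\frac{e^{P_{i+1}+M/(\delta t)}}{\nu_i}\Bigl(\frac{r_i}{e(1-\delta)}+2\delta\Bigr).
\]

Note first that, if $i<t$, operation $i+1$ has made $D$ the last child of its parent when level $i+1$ is forward, and the first child when it is backward. So splitting $D$ does not change the type of any block outside $D$.

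For $i=0$, there are at most four markings of the two new gaps, and at most two new blocks, each of potential at most $3\lambda/2$. Hence $Z(D)\le4C\le z_0$.

Let $i\ge1$, and suppose by symmetry that level $i$ is forward. Let $E_1,\dots,E_k$ be the children of $D$ from left to right, and suppose that $g\in E_j$. Operation $i$ splits $D$ into $D'=E_1\cup\dots\cup E_j$ and $D''=E_{j+1}\cup\dots\cup E_k$, or does nothing if $j=k$. The blocks in each small part are merged as in Observation~\ref{OBS:merge}. The only other possible change of potential is a change of type of $E_{j+1}$, and this requires both parts to be large. In all cases, operation $i$ increases $\Psi$ by at most $6C_0\le\lambda$.

If $E_j$ is small, the operations after operation $i$ involve no choice of marks and have weight $1$. When $D'$ is large, they split the block $E_j$ at most once and add one gap, which increases $\Psi$ by at most $\lambda+P_1+3C_0\le2\lambda$. When $D'$ is small, they only add one gap to $D'$, which increases $\Psi$ by at most $P_{i+1}+M/(\delta t)\le2\lambda$.

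We now divide the completions into three classes.

\emph{Claim 1:} The completions in which operation $i$ is exceptional contribute at most $16Cz_{i-1}/t^2$.

\emph{Proof of Claim 1:} For each $j<k$ there are at most four markings. The later operations contribute at most $z_{i-1}$: by induction if $E_j$ is large, and because $KC\le z_0$ if it is small. It remains to note that $\sum_{j=1}^{k-1}\min(j,k-j)^{-2}<4$.

\emph{Claim 2:} The completions in which $j=k$, or the split is ordinary with $D'$ large, contribute at most $z_{i-1}$.

\emph{Proof of Claim 2:} Here $D''$ is small or empty. If $E_j$ is small, then $g$ is among the last $2K$ gaps of $D$, and each such gap contributes at most $C$. This settles the case where $D$ has no large child.

Otherwise, let $E_h$ be the last large child, so that $j\ge h$, and let $s=|E_{h+1}|+\dots+|E_k|$. The choices with $j>h$ contribute at most $C\min(s,2K)$. For $j=h$, operation $i$ changes $\Psi$ by at most $-\delta\nu_is$. This is trivial if $h=k$, and it follows from Observation~\ref{OBS:merge}(a) if $h\le k-2$. If $h=k-1$, then $E_k$ has backward type because $E_h$ is large. It keeps this type by Observation~\ref{OBS:type}, so Observation~\ref{OBS:merge}(c) applies. The total contribution is thus at most
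\[
z_{i-1}\,e^{-\delta s/(2t)}+C\min(s,2K).
\]
This is at most $z_{i-1}$, because $1-e^{-u}\ge\frac12\min(u,1)$ for $u\geq0$, while $z_{i-1}\ge4CK$ and $K\ge t/\delta$.

\emph{Claim 3:} The completions in which the split is ordinary with $D'$ small contribute at most $q_i$.

\emph{Proof of Claim 3:} Let $\Delta_j$ be the change of $\Psi$ in operation $i$. The contribution is at most $e^{P_{i+1}+M/(\delta t)}\sum_j|E_j|e^{\Delta_j}$, the sum being over the indices $j$ that occur in this class. We use the inequality $se^{-\mu s}\le1/(e\mu)$.

For $j\ge2$, Observation~\ref{OBS:merge}(a) gives $|E_j|e^{\Delta_j}\le e^{-(j-1)\lambda/2}/\nu_i$. As $e^{-\lambda/2}\le\delta/2$, these terms add up to at most $\delta/\nu_i$.

For $j=1$, the block $E_1$ has forward type, since it has no left sibling, and it keeps this type by Observation~\ref{OBS:type}. So Observation~\ref{OBS:merge}(d) applies. If $|E_1|\le Lt$, the term is at most $r_i/(e(1-\delta)\nu_i)$. Otherwise $\nu_i|E_1|\ge L/2$, and the term is at most $\delta/\nu_i$ by the choice of $L$. This proves Claim 3, and completes the induction.

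By Proposition~\ref{PROP:sorted}, the $t$-cell in which an insertion takes place is determined by the earlier insertions. If it is large, the sum of the weight times $e^{\Delta\Psi}$ over all possible insertions is at most $z_t$. If it is small, there are at most $K\le z_t$ choices and $\Psi$ does not change. So the sum of the weight times $e^{\Psi}$ over all complete marked histories is at most $z_t^n$. Since $\Psi\ge0$, Observation~\ref{OBS:weight} gives $\gr(\A)\le(1+o(1))z_t$.

Finally, $z_t\le e^{16C/t}\bigl(4CK+\sum_iq_i\bigr)$, where $C=t^{o(1)}$ and $K=t^{3/2}$. By~\eqref{EQ:P},
\[
\gr(\A)\le\frac te\sum_{i=1}^tr_i+O(\delta t^2)+o(t^2),
\]
with an absolute constant in the $O$ term. As $\delta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The growth rate of an operator}

Propositions~\ref{PROP:valley}, \ref{PROP:plateau} and~\ref{PROP:upper} combine into the following statement.

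\begin{theorem}\label{THM:growth}
Let $\A$ be an operator with $t$ passes, of which $a$ are forward and $b$ are backward, and with $\sigma$ changes of direction. Let $r_1,\dots,r_t$ be defined by windows of length $M=o(\log t)$. Then, uniformly in $\A$,
\[
\max\Bigl(\frac{a^2+b^2-t\log t}{e},\ \frac{t^2}{e}\,(et)^{-(\sigma+1)/t}\Bigr)\ \le\ \gr(\A)\ \le\ \frac te\sum_{i=1}^tr_i+o(t^2).
\]
\end{theorem}

\begin{corollary}\label{COR:growth}
As $t\to\infty$, the following hold for operators with $t$ passes.
\begin{enumerate}
\item[(i)] Every operator satisfies $(\frac12-o(1))\,t^2/e\le\gr(\A)\le(1+o(1))\,t^2/e$.
\item[(ii)] If $\A$ contains $o(t/\log t)$ reversals, then $\gr(\A)\sim t^2/e$. In particular $\gr(\S^t)\sim t^2/e$.
\item[(iii)] If the sequence of directions has period $o(\log t)$, as it does for the iterates of a fixed operator, then $\gr(\A)\sim(a^2+b^2)/e$. In particular $\gr((\S\circ\R)^t)\sim t^2/(2e)$.
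\item[(iv)] All but $o(2^t)$ of the $2^t$ operators satisfy $\gr(\A)\sim t^2/(2e)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use $a^2+b^2\ge t^2/2$ and take $M=1$. For (ii), use the second lower bound. For (iii), take $M$ to be the period, so that $\sum_ir_i=(a^2+b^2)/t+O(M)$.

For (iv), take $M=\lfloor\sqrt{\log t}\rfloor$. In a uniformly random operator, the directions are independent and uniform. If a full window has a proportion $\theta$ of forward levels, then the mean of $r_i$ over that window is $\frac12+2(\theta-\frac12)^2$. This is at least $\frac12$ and has expectation $\frac12+\frac1{2M}$. By Markov's inequality, $\sum_ir_i=(\frac12+o(1))t$ with probability tending to $1$.
\end{proof}

\begin{corollary}
Conjecture~\ref{CONJ} is false for every sufficiently large $t$. More precisely, for each $\eta\in(0,1)$ and each sufficiently large $t$, we have
\[
W_{\S^t}(n)>(2-\eta)^n\,W_{(\S\circ\R)^t}(n)
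\]
for all sufficiently large $n$.
\end{corollary}

The ranking of the operators therefore reverses as $n$ grows. For $n=t+2$, Observation~\ref{OBS:small} shows that $\S^t$ sorts the fewest permutations and $(\S\circ\R)^t$ the most. For growth rates, their roles are asymptotically exchanged. Corollary~\ref{COR:growth} also locates the frequency at which reversals begin to matter. For $\A=(\S^m\circ\R)^k$ and $t=mk$, the growth rate is asymptotic to $t^2/(2e)$ if $m/\log t\to0$, and to $t^2/e$ if $m/\log t\to\infty$. In particular, it is not determined asymptotically by $a$ and $b$ alone.

Three questions are left open. The bounds of Theorem~\ref{THM:growth} do not meet for every operator, for instance when $m$ has order $\log t$ in the last example. We have not determined the least $t$ for which Conjecture~\ref{CONJ} fails. Finally, we do not know whether condition (iii) of Theorem~\ref{THM:converse} can be weakened to the equality $W_\A(n)=W_\B(n)$ for all $n$.

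\begin{thebibliography}{99}

\bibitem{AB} M.~Albert and M.~Bouvel, Operators of equivalent sorting power and related Wilf-equivalences, arXiv:1402.2034 (2014).

\bibitem{Bona} M.~B\'ona, A survey of stack-sorting disciplines, \emph{Electron. J. Combin.} 9(2) (2003), A1.

\bibitem{Bousquet} M.~Bousquet-M\'elou, Sorted and/or sortable permutations, \emph{Discrete Math.} 225 (2000), 25--50.

\bibitem{BG} M.~Bouvel and O.~Guibert, Refined enumeration of permutations sorted with two stacks and a $D_8$-symmetry, arXiv:1210.5967 (2012).

\bibitem{DefantCounting} C.~Defant, Counting 3-stack-sortable permutations, arXiv:1903.09138 (2019).

\bibitem{DefantToggles} C.~Defant, Polyurethane toggles, arXiv:1904.06283 (2019).

\bibitem{DefantAverage} C.~Defant, Fertility monotonicity and average complexity of the stack-sorting map, arXiv:2003.05935 (2020).

\bibitem{DEG} C.~Defant, A.~Elvey Price and A.~J.~Guttmann, Asymptotics of 3-stack-sortable permutations, \emph{Electron. J. Combin.} 28(2) (2021), P2.49.

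\bibitem{Dukes} M.~Dukes, Revstack sort, zigzag patterns, descent polynomials of $t$-revstack sortable permutations, and Steingr\'imsson's sorting conjecture, \emph{Electron. J. Combin.} 21(2) (2014), P2.2.

\bibitem{Knuth} D.~E.~Knuth, \emph{The Art of Computer Programming}, Vol.~1, Addison-Wesley, 1968.

\bibitem{West} J.~West, \emph{Permutations with forbidden subsequences and stack-sortable permutations}, Ph.D. thesis, MIT, 1990.

\bibitem{Zeilberger} D.~Zeilberger, A proof of Julian West's conjecture that the number of two-stack-sortable permutations of length $n$ is $2(3n)!/((n+1)!(2n+1)!)$, \emph{Discrete Math.} 102 (1992), 85--93.

\bibitem{Zhang} J.~Zhang, Polynomial time enumeration of $t$-stack-sortable permutations ending in their least entry, arXiv:2604.10779 (2026).

\end{thebibliography}

\end{document}
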